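\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{notation}{Notation}[section]
\newtheorem{remark}{Remark}[section]

\def\R{\mathrm{R}}
\def\Z{\mathrm{Z}}
\def\HH{\mathbf{H}}

\title[Components of real multi-affine hypersurfaces]{Connected components of
real multi-affine hypersurfaces: a short proof of the Basu--Perrucci bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Basu and Perrucci proved that, over a real closed field $\R$, the zero set in
$\R^n$ of a multi-affine polynomial of degree $d$ has at most $2^{d-1}$
semi-algebraically connected components. We give a short proof of this theorem.
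Its main step is to sum the polynomial over the vertices of a small box and then
to move along two segments. As an application, we recover their stability theorem
for symmetric multi-affine hypersurfaces. In particular, we show by an elementary
argument that all the components of such a hypersurface are symmetric as soon as
$n>d$.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\R$ is a real closed field. The words \emph{connected} and
\emph{component} are always meant in the semi-algebraic sense, which is the usual
one when $\R=\mathbb{R}$. The number of components of a semi-algebraic set $V$ is
its zero-th Betti number $b_0(V)$.

\begin{notation}
For $P\in\R[X_1,\dots,X_n]$ we put $\Z(P,\R^n)=\{x\in\R^n \mid P(x)=0\}$.
\end{notation}

If $\deg P=d\geq 1$, the classical estimates of Petrovski{\u\i} and
Ole{\u\i}nik \cite{PO}, Thom \cite{Thom} and Milnor \cite{Milnor} give
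$b_0(\Z(P,\R^n))\leq d(2d-1)^{n-1}$. In general, exponential growth in $n$ cannot
be avoided: the quartic $\sum_i (X_i^2-1)^2$ has $2^n$ isolated zeros. Basu and
Perrucci \cite{BP} discovered that the dependence on $n$ disappears for the
following class of polynomials.

\subsection{Multi-affine polynomials}

\begin{definition}
A polynomial is \emph{multi-affine} if it has degree at most one in each
variable.
\end{definition}

Examples include the elementary symmetric polynomials and the basis generating
polynomials of matroids. We will use two immediate properties of a multi-affine
polynomial $P\in\R[X_1,\dots,X_n]$.

\begin{enumerate}[(A)]
\item If two zeros of $P$ differ in at most one coordinate, then $P$ vanishes on
the segment joining them. This is because $P$ is affine on that segment.
\item The values of $P$ at the $2^n$ vertices $(\pm h_1,\dots,\pm h_n)$ of a box
centered at the origin add up to $2^nP(0)$. This is because each non-constant
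monomial of $P$ is odd in some variable.
\end{enumerate}

Both properties are well known. That the values of a multi-affine function on a
box are averages of its values at the vertices is, for instance, the basis of the
mapping theorem of Zadeh and Desoer \cite{ZD} in control theory.

\section{Main Results}

\subsection{Bound on the zero-th Betti number}

Our purpose is to give a simple proof of the main theorem of \cite{BP}.

\begin{theorem}[Basu and Perrucci {\cite[Theorem 2]{BP}}]
\label{thm:bound}
Let $d,n\geq 1$, and let $P\in\R[X_1,\dots,X_n]$ be multi-affine of degree at
most $d$. Then
\[
b_0(\Z(P,\R^n))\leq 2^{d-1}.
\]
\end{theorem}

\begin{example}[Sharpness, from \cite{BP}]
For $n\geq d$, equality holds for $P=X_1\cdots X_d-1$. There is one component for
each choice of signs of $X_1,\dots,X_d$ with positive product.
\end{example}

\begin{remark}
The only earlier proof known to us is the original one, and we keep its plan. One
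shows that a non-zero partial derivative of $P$ cannot vanish on a whole
component, and then counts components where that derivative is not zero.

The difficulty lies in the first step. In \cite{BP}, reducible polynomials are
treated separately. For irreducible $P$, the authors choose a maximal
axis-parallel affine subspace through a point of the component, expand $P$ in a
second variable, and distinguish three cases. In the last case, a limit argument
yields a polynomial identity, from which a gcd computation produces a
factorization of $P$. We replace all of this by a direct argument using (A) and
(B), valid whether or not $P$ is irreducible (Lemma~\ref{lem:box}). Our counting
step (Lemma~\ref{lem:cell}) is an explicit form of the induction that proves
\cite[Theorem 6]{BP}.
\end{remark}

\subsection{Stability conjecture}

Let $\sigma_{i,n}$ be the $i$-th elementary symmetric polynomial in
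$X_1,\dots,X_n$. Given $a_0,\dots,a_d\in\R$, we put
\[
f_n=\sum_{i=0}^d a_i\sigma_{i,n},\qquad V_n=\Z(f_n,\R^n).
\]
The symmetric group $\mathfrak{S}_n$ permutes the components of $V_n$, and the
rational cohomology group $\HH^0(V_n)$ is the corresponding permutation module.

\begin{notation}
For a partition $\lambda=(\lambda_1,\dots,\lambda_\ell)$ and $n$ large, let
$\{\lambda\}_n$ be the partition $(n-|\lambda|,\lambda_1,\dots,\lambda_\ell)$ of
$n$. We write $m_{0,\{\lambda\}_n}(V_n)$ for the multiplicity in $\HH^0(V_n)$ of
the irreducible $\mathfrak{S}_n$-module indexed by $\{\lambda\}_n$. This module
is the trivial one exactly when $\lambda$ is empty.
\end{notation}

Basu and Riener \cite{BR1} conjectured that such multiplicities are eventually
polynomial in $n$, in every cohomological degree and for more general sequences
of symmetric algebraic sets. The main application of Theorem~\ref{thm:bound} in
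\cite{BP} is the case of $\HH^0(V_n)$ \cite[Theorem 5]{BP}. It is part (c) of the
next statement.

\begin{theorem}
\label{thm:stability}
With the above notation, the following hold.
\begin{enumerate}[(a)]
\item For $n>d$, each component of $V_n$ is invariant under $\mathfrak{S}_n$.
\item For $n\geq d$, we have $b_0(V_{n+1})\leq b_0(V_n)$.
\item For each partition $\lambda$, the sequence $m_{0,\{\lambda\}_n}(V_n)$ is
eventually constant. If $\lambda$ is not empty, the constant is $0$.
\end{enumerate}
\end{theorem}

\begin{remark}
In \cite{BP}, part (a) is obtained for $n>2^{d-1}+1$, using the hook length
formula and a theorem of \cite{BR2} restricting the partitions that occur in the
cohomology. Part (b) is then proved for large $n$ by an analysis of five further
cases. Here both parts are read off from the proof of Theorem~\ref{thm:bound}.

The range in (a) is optimal for $d\geq 2$. Indeed, the zeros $(-1,1,1,\dots,1)$
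and $(1,-1,1,\dots,1)$ of $\sigma_{d,d}+1$ lie in different components, since no
coordinate vanishes on this hypersurface.
\end{remark}

\section{Proofs of the main results}

We work directly over $\R$, and use no result of \cite{BP}. We need only the
following basic facts (see \cite[Chapter 2]{BCR}). A semi-algebraic set has
finitely many components, and they are closed in it. Convex semi-algebraic sets
are connected, and continuous semi-algebraic maps preserve connectedness. A
non-zero polynomial does not vanish identically on a non-empty open set.

\subsection{Proof of Theorem~\ref{thm:bound}}

We will exhibit $2^{d-1}$ connected subsets of $\Z(P,\R^n)$ such that each
component contains one of them. The main step is the following lemma.

\begin{lemma}
\label{lem:box}
Let $P=X_1Q+S\in\R[X_1,\dots,X_n]$ be multi-affine, where $Q$ and $S$ do not
involve $X_1$, and $Q\neq 0$. Then each component $C$ of $\Z(P,\R^n)$ contains a
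point at which $Q$ is not zero.
\end{lemma}

\begin{proof}
After a translation we may assume that $0\in C$. The union of the other
components is closed, so there is $\delta>0$ such that all zeros of $P$ in
$[-\delta,\delta]^n$ belong to $C$. Choose $h\in(0,\delta)^n$ at which the product
of the $2^n$ non-zero polynomials $Q(\pm X_1,\dots,\pm X_n)$ does not vanish. Then
$Q$ is non-zero at every vertex of the box $\prod_i[-h_i,h_i]$.

By (B), the values of $P$ at these vertices add up to $0$. Since the union of the
edges of the box is connected, $P$ has a zero $y$ on some edge, and $y\in C$. If
$Q(y)\neq 0$, we are done.

Otherwise $Q(y)=S(y)=0$. Let $v$ be an endpoint of that edge, and let $y'$ and
$v'$ be the points obtained from $y$ and $v$ by changing the first coordinate to
$-S(v)/Q(v)$. Then $y,y',v'$ are zeros of $P$, and each differs from the next in at
most one coordinate. By (A), $v'\in C$. Finally, $Q(v')=Q(v)\neq 0$.
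\end{proof}

As in Thom's lemma \cite[Section 2.5]{BCR}, our connected sets are defined by the
signs of successive derivatives.

\begin{notation}
\label{not:cells}
Let $P\in\R[X_1,\dots,X_n]$ be multi-affine of degree $d\geq 1$, with the
variables numbered so that the monomial $X_1\cdots X_d$ occurs in $P$. Put
$P_0=P$, and for $1\leq k\leq d$ write
\begin{equation}
\label{eqn:chain}
P_{k-1}=X_kP_k+S_k,\qquad P_k,S_k\in\R[X_{k+1},\dots,X_n].
\end{equation}
Thus $P_k=\partial^kP/\partial X_1\cdots\partial X_k$, and $P_d$ is a non-zero
constant. In particular, no $P_k$ is the zero polynomial. For
$s\in\{-1,1\}^{d-1}$, let
\[
\Gamma_s(P)=\{x\in\Z(P,\R^n)\mid s_kP_k(x)>0 \text{ for } 1\leq k<d\}.
\]
\end{notation}

\begin{lemma}
\label{lem:cell}
Each set $\Gamma_s(P)$ is non-empty and connected.
\end{lemma}

\begin{proof}
Put $t_0=0$ and $t_d=P_d$, and let $t_1,\dots,t_{d-1}\in\R$ be non-zero. By
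\eqref{eqn:chain}, the system $P_k(x)=t_k$, $0\leq k<d$, is equivalent to
\[
x_k=\frac{t_{k-1}-S_k(x_{k+1},\dots,x_n)}{t_k},\qquad k=d,d-1,\dots,1.
\]
These formulas give $x$ as a continuous semi-algebraic function of
$t_1,\dots,t_{d-1}$ and $x_{d+1},\dots,x_n$. The set $\Gamma_s(P)$ is the image,
under this function, of the non-empty convex set defined by $s_kt_k>0$,
$1\leq k<d$.
\end{proof}

\begin{proposition}
\label{prop:cells}
Each component $C$ of $\Z(P,\R^n)$ contains one of the sets $\Gamma_s(P)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:box} there is $z\in C$ with $P_1(z)\neq 0$. Hence $C$ contains
the graph $x_1=-S_1/P_1$ over a small open ball around $(z_2,\dots,z_n)$. The
polynomial $P_1\cdots P_d$ is non-zero at some point of this ball. So $C$ meets
some $\Gamma_s(P)$, and contains it by Lemma~\ref{lem:cell}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
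If $P$ is constant, its zero set has at most one component. Otherwise we may take
$d=\deg P$. The components are disjoint, and by Proposition~\ref{prop:cells} each
contains one of the $2^{d-1}$ non-empty sets $\Gamma_s(P)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:stability}}

It is enough to see what happens to the sets $\Gamma_s$ when two variables are
exchanged, and when a variable is added.

\begin{proof}[Proof of Theorem~\ref{thm:stability}]
If $a_i=0$ for all $i\geq 1$, then either $V_n=\emptyset$ for all $n$ or
$V_n=\R^n$ for all $n$, and the theorem is clear. So we may assume that $d\geq 1$
and $a_d\neq 0$. For $n\geq d$, the monomial $X_1\cdots X_d$ occurs in $f_n$, and
Notation~\ref{not:cells} applies to $P=f_n$.

(a) Let $n>d$, and let $\tau$ be the transposition of $X_d$ and $X_{d+1}$. The
polynomials $P_0,\dots,P_{d-1}$ are obtained from $f_n$ by differentiating only
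with respect to variables among $X_1,\dots,X_{d-1}$, so $\tau$ fixes them. Hence
$\tau$ maps each $\Gamma_s(f_n)$ to itself. By Proposition~\ref{prop:cells}, it
maps each component of $V_n$ to itself. The kernel of the action of
$\mathfrak{S}_n$ on the set of components is thus a normal subgroup containing a
transposition, and so equals $\mathfrak{S}_n$.

(b) Let $n\geq d$. Setting $X_{n+1}=0$ turns $f_{n+1}$ into $f_n$, and commutes
with differentiation with respect to $X_1,\dots,X_{d-1}$. Therefore
\[
\emptyset\neq\Gamma_s(f_n)\times\{0\}\subset\Gamma_s(f_{n+1})
\]
for every $s$. By Proposition~\ref{prop:cells}, each component of $V_{n+1}$ meets
the subset $V_n\times\{0\}$ of $V_{n+1}$, and hence contains a component of it.

(c) By (a), for $n>d$ the module $\HH^0(V_n)$ is a sum of $b_0(V_n)$ copies of the
trivial module. By (b), the sequence of non-negative integers $b_0(V_n)$ is
eventually constant.
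\end{proof}

\section{Conclusion and open problems}

The bound $2^{d-1}$ and the stability theorem both follow from one fact: each
component contains one of the sets $\Gamma_s(P)$. The lower bound for higher Betti
numbers in \cite[Theorem 3]{BP} is a separate result, which we have not
considered. We end with two questions that our argument leaves unanswered.

\begin{enumerate}[1.]
\item Taking $t_k=\pm1$ for $1\leq k<d$ and $x_{d+1}=\dots=x_n=0$ in the proof of
Lemma~\ref{lem:cell} gives $2^{d-1}$ explicit points, at least one in each
component. For fixed $d$, can one decide in time polynomial in $n$ which of these
points lie in the same component? This would provide the counting algorithm asked
for in \cite[Section 4]{BP}.

\item The sequence $(b_0(V_n))_{n\geq d}$ is non-increasing. In terms of
$a_0,\dots,a_d$, what is its limit, and from which $n$ on is the limit attained?
\end{enumerate}

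\end{document}
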